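\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\ep}{\varepsilon}
\renewcommand{\O}{\Omega}

\title[Minimality of the disk with a diameter constraint]{The disk minimizes the second and third Dirichlet eigenvalues with a diameter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the disk minimizes the second and the third eigenvalue of the Dirichlet-Laplacian among all plane open sets of given diameter. This settles the first two open cases of a conjecture of Bogosel, Henrot and Lucardesi. These authors found 17 eigenvalues whose second variation at the disk is non negative. For all of them, we also show that the disk is a strict local minimizer for the Hausdorff distance, with a quadratic stability estimate and no smoothness assumption on the competitors.
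\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(\O)\le\lambda_2(\O)\le\dots$ be the eigenvalues of the Dirichlet-Laplacian on a bounded open set $\O\subset\mathbb R^2$. Whether the disk minimizes $\lambda_h$ depends both on $h$ and on the constraint; see \cite{H} for a survey.

When the area is fixed, the disk is optimal for $h=1$ and is not optimal for $h\notin\{1,3\}$, see \cite{Ber}. The case $h=3$ is open, and only local results are available \cite{WK,DZ}. When the perimeter is fixed, the disk again fails to minimize $\lambda_2$, see \cite{BBH}.

This paper deals with the diameter $D(\O)$, that is, with the problem
\begin{equation}\label{pb}
\min\{\lambda_h(\O):\ \O\subset\mathbb R^2\text{ open},\ D(\O)\le 2\}.
\end{equation}
Bogosel, Henrot and Lucardesi \cite{BHL} showed that \eqref{pb} is solved by a body of constant width. They call the unit disk $\D$ a \emph{weak local minimizer} if, along each smooth deformation preserving the constant width, the first derivative of $\lambda_h$ vanishes and the second one is non negative. Their main result is the following; see also the independent work \cite{FB}.

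\begin{theorem}[Bogosel-Henrot-Lucardesi]\label{old}
The disk is a weak local minimizer of $\lambda_h$ if $h$ belongs to
$$\mathcal H=\{1,2,3,4,5,7,8,11,12,16,17,27,33,34,41,42,50\}.$$
For every other $h$, some smooth deformation preserving the constant width decreases $\lambda_h$.
\end{theorem}

Supported by numerical simulations, they conjectured that the disk solves \eqref{pb} for every $h\in\mathcal H$. For $h=2$ the question is older, see \cite{BBH,LS}. To our knowledge, the only case proved so far is $h=1$, which follows from the Faber-Krahn and isodiametric inequalities. (The opposite problem, maximizing $\lambda_1$ at constant width, was recently solved in \cite{Bog}.) We prove the conjecture for $h=2$ and $h=3$. As usual, $j_{m,p}$ is the $p$-th positive zero of the Bessel function $J_m$.

\begin{theorem}\label{global}
Every bounded open set $\O\subset\mathbb R^2$ satisfies
$$\lambda_3(\O)\ \ge\ \lambda_2(\O)\ \ge\ \frac{4\,j_{1,1}^2}{D(\O)^2}.$$
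Disks give equality in both inequalities. If the second one is an equality, then $\O$ is a disk up to a set of measure zero.
\end{theorem}

The null set cannot be dispensed with, since removing a diameter from the disk does not change $\lambda_2$. Theorem \ref{global} also shows that the disk minimizes $\lambda_1+\dots+\lambda_n$ at given diameter for $n=2,3$, as Laugesen and Siudeja \cite{LS} conjectured for all $n$.

Our second result covers the whole list $\mathcal H$.

\begin{theorem}\label{local}
There exist $\ep_0,c>0$ such that the following holds for every $h\in\mathcal H$. If $K$ has constant width $2$, Steiner point at the origin and support function $1+\phi$ with $\|\phi\|_\infty\le\ep_0$, then
\begin{equation}\label{stab}
\lambda_h(K)\ge\lambda_h(\D)+c\int_0^{2\pi}\phi^2\,d\theta .
\end{equation}
Moreover, every open set $\O$ with $D(\O)\le2$, at Hausdorff distance at most $\ep_0/3$ from $\D$, satisfies $\lambda_h(\O)\ge\lambda_h(\D)$. Equality is possible only if $\O$ is a disk up to a set of measure zero.
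\end{theorem}

Together with the last sentence of Theorem \ref{old}, this shows that the disk is a local minimizer of \eqref{pb} for the Hausdorff distance if and only if $h\in\mathcal H$. For the fourteen indices $h\in\mathcal H$ with $h\ge4$, we do not prove global minimality, and the conjecture remains open.

Let us explain why Theorem \ref{local} is not a formal consequence of Theorem \ref{old}. A non negative second variation does not imply minimality, and the authors of \cite{BHL} point out the difficulty of proving coercivity. Indeed, for the lower eigenvalue of a double pair, the second variation degenerates where the nodal lines meet the boundary. Furthermore, bodies of constant width close to the disk may have corners. For $h=3$ and perturbations small in $C^{2,\alpha}$, local minimality also follows from the result of Dai and Zhao \cite{DZ} for the area constraint.

We do not differentiate eigenvalues. Instead we count them, by comparison with a Robin problem, following the idea of Friedlander \cite{Fri} and Filonov \cite{Fil} (see \cite{GM} for Robin conditions). This reduces both theorems to the sign of an explicit integral over the boundary, which we estimate by sweeping tangent segments. These tools are set up in Section \ref{sectools}. Theorem \ref{local} is proved in Section \ref{seclocal}, and Theorem \ref{global} in Section \ref{secglobal}, which is independent of Section \ref{seclocal}. The only numerical inputs are a few tabulated zeros of Bessel functions and values of elementary functions.

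\section{Constant width, comparison principle}\label{sectools}

We use polar coordinates $(r,\theta)$, and set $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=(-\sin\theta,\cos\theta)$. We write $B_r$ for the disk of radius $r$ centered at the origin. Integrals in $\theta$ are over $(0,2\pi)$ unless otherwise stated, and $\psi_\ell=\frac1{2\pi}\int\psi e^{-i\ell\theta}d\theta$. Convex bodies are identified with their interiors.

\subsection{Bodies of constant width}
Every open set $\O$ with $D(\O)\le2$ is contained in a body $K$ of constant width $2$, and then $\lambda_h(\O)\ge\lambda_h(K)$. We refer to \cite{Sch} for this and the following standard facts.

We always place the Steiner point of $K$ at the origin. The support function $1+\phi$ then satisfies $\phi\in W^{2,\infty}$ and
\begin{equation}\label{phi}
\phi(\theta+\pi)=-\phi(\theta),\qquad \phi_{\pm1}=0,\qquad |\phi''+\phi|\le1 .
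\end{equation}
The boundary is parametrized by $x(\theta)=(1+\phi)e_\theta+\phi'e_\theta^\perp$. We denote by $\rho(\theta)$ the radial function of $K$, and we put $\ep=\|\phi\|_\infty$. Then
\begin{equation}\label{rho}
1-\ep\le\rho\le1+\phi\le1+\ep .
\end{equation}

\begin{remark}\label{eq}
If $\O\subset\D$ is open and $\lambda_h(\O)=\lambda_h(\D)$, then $|\D\setminus\O|=0$. Indeed, some nonzero combination of the first $h$ eigenfunctions of $\O$ is orthogonal to the first $h-1$ eigenfunctions of $\D$. By the min-max principle it is an eigenfunction of $\D$. Hence it is analytic, and it vanishes a.e. outside $\O$.
\end{remark}

The next bound is of Bohr-Favard type. With the circumcenter in place of the Steiner point, it would be Jung's theorem.

\begin{lemma}\label{favard}
We have $\ep\le 2/\sqrt3-1<0.155$.
\end{lemma}
\begin{proof}
The Reuleaux triangle corresponds to the $C^1$ function
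$$\phi_*=\tfrac2{\sqrt3}\cos\theta-1\ \text{ on }[0,\tfrac\pi6],\qquad \phi_*=1-\tfrac2{\sqrt3}\cos(\theta-\tfrac\pi3)\ \text{ on }[\tfrac\pi6,\tfrac\pi2].$$
If the claim fails, we may rotate $K$ so that $\phi(0)>\phi_*(0)$. Let $u(\theta)=\frac12(\phi(\theta)+\phi(-\theta))-\phi_*(\theta)$. By \eqref{phi},
$$u'(0)=u(\tfrac\pi2)=0,\qquad \int_0^{\pi/2}u\cos\theta\,d\theta=0,$$
and $u''+u$ is non negative on $(0,\frac\pi6)$ and non positive on $(\frac\pi6,\frac\pi2)$.

The function $U=u'\cos\theta+u\sin\theta$ vanishes at $0$ and $\frac\pi2$, and $U'=(u''+u)\cos\theta$. Therefore $U\ge0$. Since $(u/\cos\theta)'=U/\cos^2\theta$ and $u(0)>0$, we get $u>0$ on $[0,\frac\pi2)$. This contradicts the integral condition.
\end{proof}

The following identity measures what is gained by the inequality $\rho\le1+\phi$. It is a weighted form of Mamikon's sweeping tangent theorem \cite{AM}.

\begin{lemma}\label{sweep}
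Let $M(r,\theta)$ be smooth on the annulus $|r-1|\le\ep$, and regard $H=M_r/r$ as a function of the point $re_\theta$. Then
$$\int M(\rho,\theta)\,d\theta=\int M(1+\phi,\theta)\,d\theta-G(H),$$
where, with $\xi=\phi e_\theta+s\phi'e_\theta^\perp$,
$$G(H)=\int\phi'^2\int_0^1(1-s)\,\frac{H(e_\theta+\xi)+H(-e_\theta+\xi)}2\,ds\,d\theta .$$
\end{lemma}
\begin{proof}
The Lipschitz map $X(\theta,s)=e_\theta+\xi$ takes its values in the annulus, because $1+\phi\le|X|\le|x(\theta)|$. Its Jacobian is $(1-s)\phi'^2$. For $s=0$ it describes the curve $r=1+\phi(\theta)$, and for $s=1$ it describes $\partial K$.

The differential of the form $M\,d\theta$ is $H\,dx_1\wedge dx_2$. By the Stokes formula, the difference of the two integrals of $M$ equals $\iint(1-s)\phi'^2H(X)\,ds\,d\theta$. It remains to average this with the same integral after the shift $\theta\mapsto\theta+\pi$, since $X(\theta+\pi,s)=-e_\theta+\xi$.
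\end{proof}

\subsection{Comparison with a Robin problem}
Fix $k>0$ and set $E_\O(w)=\int_\O(|\nabla w|^2-k^2w^2)\,dx$. Let $\O$ be a convex body containing the origin, with radial function $\rho$. Given a bounded weight $\omega(\theta)$, we consider on $H^1(\O)$ the quadratic form
\begin{equation}\label{q}
q(w)=E_\O(w)+\int\omega(\theta)\,w(\rho(\theta),\theta)^2\,d\theta .
\end{equation}
We call \emph{wave} a real solution of $\Delta v+k^2v=0$ in $\mathbb R^2$. The next lemma is the argument of \cite{Fil}.

\begin{lemma}\label{count}
Assume that $q$ is positive definite on a subspace of codimension at most $n$, and negative definite on a $d$-dimensional space $V$ of waves. Then $\lambda_{n-d+1}(\O)>k^2$.
\end{lemma}
\begin{proof}
Otherwise $q\le0$ on a subspace $U\subset H^1_0(\O)$ of dimension $n-d+1$. By Green's formula, $U$ and $V$ are $q$-orthogonal. In particular $U\cap V=\{0\}$. Hence $q\le0$ on the space $U\oplus V$ of dimension $n+1$, which is impossible.
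\end{proof}

To check the first assumption we will integrate along rays the identity
\begin{equation}\label{ray}
r(w_r^2-k^2w^2)+\partial_r(bw^2)=r\Big(w_r+\frac br w\Big)^2+\Big(b'-\frac{b^2}r-k^2r\Big)w^2,
\end{equation}
which is valid for any smooth function $b(r)$. Finally, for $\ell\in\mathbb Z$ we set $\Lambda_\ell(x)=xJ_\ell'(x)/J_\ell(x)=\Lambda_{-\ell}(x)$, and we recall from \cite{Wat} that
\begin{equation}\label{bessel}
J_{\ell-1}+J_{\ell+1}=\frac{2\ell}xJ_\ell,\qquad \Lambda_\ell=\ell-\frac{xJ_{\ell+1}}{J_\ell}=\frac{xJ_{\ell-1}}{J_\ell}-\ell .
\end{equation}

\section{Local minimality of the disk}\label{seclocal}

The indices in $\mathcal H$ come from the eigenvalues $j_{m,p}^2$ listed below.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$m,p$&$0,1$&$1,1$&$2,1$&$3,1$&$4,1$&$5,1$&$7,1$&$5,2$&$6,2$&$7,2$\\ \hline
$h$&$1$&$2,3$&$4,5$&$7,8$&$11,12$&$16,17$&$26,27$&$33,34$&$41,42$&$49,50$
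\end{tabular}
\end{center}
For $m=7$ only the larger index belongs to $\mathcal H$.

Throughout this section $(m,p)$ is one of these pairs, $k=j_{m,p}$ and $\Lambda_\ell=\Lambda_\ell(k)$. We denote by $n_0$ the number of eigenvalues of $\D$ smaller than $k^2$, and by $d_m\in\{1,2\}$ the multiplicity of $k^2$. Recall that $J_\ell(k)\ne0$ for $|\ell|\ne m$ \cite[\S15.28]{Wat}, and that $0<\Lambda_\ell\le|\ell|$ for $|\ell|\ge k$.

\subsection{The quadratic form}
Let $\Gamma$ be the set of functions $g=\cos(m\theta-\alpha)$, with $g=\pm1$ if $m=0$. For $g\in\Gamma$, the function $\psi=g\phi$ contains only frequencies $\ell\equiv m+1\pmod 2$. From now on in this section, $\ell$ has this parity in all sums and in $R_\ell$. We define
$$Q(\psi)=\pi\sum_\ell R_\ell|\psi_\ell|^2,\qquad R_\ell=R_{-\ell}=\ell^2-m^2+1+2\Lambda_\ell .$$
Note that $R_\ell\sim\ell^2$ at infinity. These coefficients, and formula \eqref{incr} below, appear in \cite{BHL}. We need the strict form of the sign conditions found there.

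\begin{lemma}\label{signs}
We have $R_{m\pm1}=0$. Moreover:
\begin{itemize}
\item[i)] if $m\le6$, then $R_\ell>0$ whenever $|\ell|\ne m\pm1$;
\item[ii)] if $(m,p)=(7,2)$, then $R_\ell>0$ whenever $|\ell|\ne0,6,8$;
\item[iii)] if $(m,p)=(7,1)$, then $R_{n+7}+R_{n-7}>0$ for every odd $n\ge3$.
\end{itemize}
\end{lemma}
\begin{proof}
From \eqref{bessel} and $J_m(k)=0$ we get $R_{m\pm1}=0$ and
\begin{equation}\label{incr}
R_{\ell+2}-R_\ell=4(\ell+1)\frac{J_{\ell+1}(k)^2}{J_\ell(k)J_{\ell+2}(k)} .
\end{equation}
If $p=1$, then $J_\ell(k)>0$ for $\ell>m$, so $R_\ell$ increases from $\ell=m+1$ on. If $p=2$, then $k<j_{m+4,1}$, because $j_{9,1}>13.3$, $j_{10,1}>14.4$ and $j_{11,1}>15.5$. In this case $R_\ell$ increases from $\ell=m+5$ on.

The finitely many remaining coefficients are rational functions of $k^2$, computed from \eqref{bessel}. Here are their values to two significant digits.
\begin{center}\small
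\begin{tabular}{c|c|l}
$m,p$&$k$&\\ \hline
$3,1$&$6.3802$&$R_0=2.0$\\
$4,1$&$7.5883$&$R_1=8.6$\\
$5,1$&$8.7715$&$R_0=120,\ R_2=27$\\
$5,2$&$12.3386$&$R_0=16,\ R_2=7.4,\ R_8=260,\ R_{10}=72$\\
$6,2$&$13.5893$&$R_1=65,\ R_3=15,\ R_9=160,\ R_{11}=79$\\
$7,1$&$11.0864$&$R_0=-75,\ R_2=-83,\ R_4=990,\ R_{10}=56,\ R_{12}=110$\\
$7,2$&$14.8213$&$R_0=-320,\ R_2=1100,\ R_4=29,\ R_{10}=130,\ R_{12}=87$
\end{tabular}
\end{center}
This gives i) and ii). In iii), the case $n=3$ is read from the table. For $n\ge5$ we have $R_{n+7}\ge R_{12}>100$ and $R_{n-7}>-100$.
\end{proof}

The zeros of $g$ are simple, so Hardy's inequality gives
\begin{equation}\label{hardy}
\|\psi/g\|_{L^2}\le C\|\psi\|_{H^1}\quad\text{whenever $\psi\in H^1$ vanishes at the zeros of $g$.}
\end{equation}
Also, $g''=-m^2g$ and an integration by parts give
\begin{equation}\label{parts}
\int g^2\phi'^2\,d\theta=\int(\psi'^2-m^2\psi^2)\,d\theta,\qquad\psi=g\phi .
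\end{equation}

\begin{lemma}\label{coerc}
There is $c_0>0$ such that, for every $\phi$ satisfying \eqref{phi}, the inequality $Q(g\phi)\ge c_0\|g\phi\|_{H^1}^2$ holds for all $g\in\Gamma$ if $m\le6$, and for at least one $g\in\Gamma$ if $m=7$.
\end{lemma}
\begin{proof}
Let $m\le6$. By rotation invariance we may fix $g$. Let $Z$ be the space of those $\psi\in H^1$, with frequencies of the parity of $m+1$, which vanish at the zeros of $g$ and satisfy $(\psi/g)_{\pm1}=0$. It contains $g\phi$, and it is closed by \eqref{hardy}.

By Lemma \ref{signs}, $Q(\psi)$ is comparable to the squared $H^1$ distance from $\psi$ to the finite dimensional space $N$ spanned by the frequencies $\pm(m\pm1)$. It is therefore enough to check that $Z\cap N=\{0\}$. An element $\psi$ of $Z\cap N$ is a trigonometric polynomial of degree at most $m+1$ vanishing at the $2m$ zeros of $g$. Thus $\psi/g$ is a trigonometric polynomial of degree at most one. Its frequencies are odd and $(\psi/g)_{\pm1}=0$, so it vanishes.

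For $(m,p)=(7,2)$, we choose $g\in\Gamma$ with $\int g\phi\,d\theta=0$, and we argue in the same way with the additional condition $\psi_0=0$ in the definition of $Z$. For $(m,p)=(7,1)$, Lemma \ref{signs}-iii) gives
$$Q(\phi\cos7\theta)+Q(\phi\sin7\theta)=\frac\pi2\sum_{n\text{ odd}}(R_{n+7}+R_{n-7})|\phi_n|^2\ge c\|\phi\|_{H^1}^2,$$
so one of $\cos7\theta$, $\sin7\theta$ is suitable.
\end{proof}

\subsection{The Robin form}
Fix $\beta>0$ such that $\Lambda_\ell+\beta>0$ for all integers $\ell\ne\pm m$. Let $b(r)$ solve $b'=b^2/r+k^2r$ near $r=1$, with $b(1)=\beta$. We denote by $q_\O$ the form \eqref{q} with weight $\omega=b(\rho)$, and we set
$$Tw=w_r+\frac brw,\qquad H_w=(Tw)^2+\frac{w_\theta^2}{r^2}.$$
If $a<1$ is close to $1$ and $B_a\subset\O\subset B_{2-a}$, then \eqref{ray} gives
\begin{equation}\label{split}
q_\O(w)=q_{B_a}(w)+\int_{\O\setminus B_a}H_w\,dx .
\end{equation}

\begin{lemma}\label{base}
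There is $a<1$ such that, if $B_a\subset\O\subset B_{2-a}$, the form $q_\O$ is positive definite on a subspace of codimension at most $n_0+d_m$.
\end{lemma}
\begin{proof}
The Robin eigenvalues of $\D$ with parameter $\beta$ are the squares of the roots of $\Lambda_\ell(x)=-\beta$, $\ell\in\mathbb Z$. On each of the intervals $(0,j_{|\ell|,1})$ and $(j_{|\ell|,i},j_{|\ell|,i+1})$, the function $\Lambda_\ell(x)$ decreases to $-\infty$ and there is exactly one root. By the choice of $\beta$, the number of roots in $(0,k]$ is the number of zeros of $J_\ell$ in $(0,k]$.

Hence the Robin eigenvalue of index $n_0+d_m+1$ is larger than $k^2$. By scaling and continuity, $q_{B_a}$ is positive definite on a subspace of codimension $n_0+d_m$ for $a$ close to $1$. We conclude by \eqref{split}, since $w=0$ on $B_a$ and $Tw=0$ outside $B_a$ imply $w=0$.
\end{proof}

We now build the waves. Set $f(r)=J_m(kr)/(kJ_m'(k))$, so that $f(1)=0$, $f'(1)=1$ and $f''(1)=-1$. For an integer $L\ge k$ and $\psi=g\phi$, let
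$$v_g=v_0+v_1,\qquad v_0=f(r)g(\theta),\qquad v_1=-\sum_{|\ell|\le L}\psi_\ell\frac{J_\ell(kr)}{J_\ell(k)}e^{i\ell\theta}.$$
This wave depends linearly on $g$. We write $\delta=\|\phi\|_{L^2}$.

\begin{proposition}\label{expansion}
For every $\eta>0$ there exist $L$ and $C$ such that, if $\ep\le 1-a$,
$$q_K(v_g)\le-Q(g\phi)+\eta\|g\phi\|_{H^1}^2+C\ep\delta^2\qquad\text{for all }g\in\Gamma .$$
\end{proposition}
\begin{proof}
We may assume $\eta<1$. The constants may depend on $L$ and $\eta$, but not on $K$ or $g$. Put $v=v_g$, and note that $v_1$ and its derivatives are $O(\delta)$. By Green's formula and parity,
$$q_\D(v)=\int(vv_r+\beta v^2)|_{r=1}\,d\theta=S,\qquad S:=2\pi\sum_{|\ell|\le L}(\Lambda_\ell+\beta)|\psi_\ell|^2 .$$
Let $M(r,\theta)=\int_1^rsH_v(s,\theta)\,ds$. By \eqref{split} and Lemma \ref{sweep},
\begin{equation}\label{three}
q_K(v)=S+\int M(1+\phi,\theta)\,d\theta-G(H_v).
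\end{equation}

On the unit circle we have
$$H_v=g^2+2g\,Tv_1+O(\delta^2),\qquad\partial_r(rH_v)=(2\beta-1)g^2+O(\delta).$$
Moreover $\int g^2\phi\,d\theta=0$ and $\int\psi\,Tv_1\,d\theta=-S$. Taylor's formula thus gives
\begin{equation}\label{pedal}
\int M(1+\phi,\theta)\,d\theta=-2S+\Big(\beta-\frac12\Big)\int\psi^2\,d\theta+O(\ep\delta^2).
\end{equation}

To estimate $G(H_v)$, we use that $Tv_0$ has the parity of $m$ under $x\mapsto-x$ and equals $g(\theta)$ at $e_\theta$. The terms of first order in $\xi$ cancel in
$$\tfrac12\big[Tv(e_\theta+\xi)+(-1)^mTv(-e_\theta+\xi)\big]=g(\theta)+O(|\xi|^2+\delta).$$
Since $H_v\ge(Tv)^2$, convexity of the square yields
$$\tfrac12\big[H_v(e_\theta+\xi)+H_v(-e_\theta+\xi)\big]\ge(1-\eta)g^2-C(\phi^4+\phi'^4+\delta^2).$$
Now $|x(\theta)|\le1+\ep$ implies $\phi'^2\le4\ep$. Also $\int\phi'^4=-3\int\phi\phi'^2\phi''$ and $|\phi''|\le2$ imply $\int\phi'^4\le36\,\delta^2$. Therefore
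\begin{equation}\label{gain}
G(H_v)\ge\frac{1-\eta}2\int g^2\phi'^2\,d\theta-C\ep\delta^2 .
\end{equation}

Inserting \eqref{pedal}, \eqref{gain} and \eqref{parts} in \eqref{three}, we obtain
$$q_K(v)\le-Q(\psi)+2\pi\sum_{|\ell|>L}(\Lambda_\ell+\beta)|\psi_\ell|^2+\frac\eta2\|\psi\|_{H^1}^2+C\ep\delta^2 .$$
As $\Lambda_\ell\le|\ell|$ for $|\ell|>L$, the second term is at most $\frac\eta2\|\psi\|_{H^1}^2$ for $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $\phi\ne0$. Take $\eta=c_0/2$. By Lemma \ref{coerc}, Proposition \ref{expansion} and \eqref{hardy}, there is $c_1>0$ such that $q_K(v_g)\le-c_1\delta^2$ when $\ep$ is small enough. This holds for all $g\in\Gamma$ if $m\le6$, and for one $g$ if $m=7$.

Let $K'=(1+\tau)K$ with $\tau=c_2\delta^2$. By \eqref{split}, $q_{K'}(v_g)\le q_K(v_g)+C\tau<0$ if $c_2$ is small. So $q_{K'}$ is negative definite on a space of waves of dimension $d_m$ if $m\le6$, and of dimension $1$ if $m=7$. Lemmas \ref{count} and \ref{base} give $\lambda_{n_0+1}(K')>k^2$ in the first case and $\lambda_{n_0+2}(K')>k^2$ in the second. By scaling, $\lambda_h(K)>(1+\tau)^2k^2$ for the corresponding $h\in\mathcal H$. This proves \eqref{stab}.

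Now let $\O$ be as in the second statement, and let $K\supset\O$ have constant width $2$. The support function of $K$ is at least $1-\ep_0/3$, hence at most $1+\ep_0/3$. Its Steiner point is then within $2\ep_0/3$ of the origin, so \eqref{stab} applies to a translate of $K$. Thus $\lambda_h(\O)\ge\lambda_h(K)\ge\lambda_h(\D)$. In case of equality $K$ is a disk, and Remark \ref{eq} applies.
\end{proof}

\section{Global minimality for $\lambda_2$ and $\lambda_3$}\label{secglobal}

In this section $K$ is an arbitrary body of constant width $2$, and
$$k=j_{1,1},\qquad t_*=0.155,\qquad a=1-t_*,\qquad\kappa=3.88 .$$
We have $14.68<k^2<14.683$, hence $\kappa^2>k^2+1/(4a^2)$. By Lemma \ref{favard} and \eqref{rho}, the function $t(\theta)=\rho(\theta)-1$ satisfies $|t|<t_*$ and $t\le\phi$.

We apply Lemma \ref{count} with $n=3$ and $d=2$. The new feature is that the function $b$ in \eqref{ray} depends on the length of the ray.

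\subsection{Choice of the weight}
For $|t|\le t_*$, define
$$\sigma(t)=\frac14+\frac1{0.46+0.9\,t},\qquad S(s)=\frac{\sin\kappa s}\kappa,\qquad Y_t(s)=\cos\kappa s-\sigma(t)S(s).$$

\begin{lemma}\label{Y}
The function $Y_t$ is positive on $[-t_*,t]$, and
$$\frac{S(t)}{Y_t(t)}\le\frac t{1-2.72\,t}\quad\text{if }t\ge0,\qquad\frac{S(t)}{Y_t(t)}\le\frac t{1-2.6\,t}\quad\text{if }t\le0 .$$
\end{lemma}
\begin{proof}
Positivity on $[-t_*,0]$ is clear, because $\kappa t_*<\pi/2$. For $s\ne0$,
$$\frac{Y_t(s)}{S(s)}=\frac1s-\mu(s)-\sigma(t),\qquad\mu(s):=\frac1s-\kappa\cot\kappa s .$$
The function $\mu(s)/s$ is even, and it increases on $(0,t_*]$ from $\kappa^2/3>5$ to $5.143\ldots<5.15$. By convexity, and by checking the endpoints,
$$\sigma(t)+5.15\,t\le2.72\ \text{ on }[0,t_*],\qquad\sigma(t)+5t\le2.6\ \text{ on }[-t_*,0].$$
For $0<s\le t$ it follows that $Y_t(s)/S(s)\ge1/t-2.72>0$. For $t<0$ it follows that $0>Y_t(t)/S(t)\ge1/t-2.6$. This gives all the claims.
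\end{proof}

For $a\le r\le1+t$, set
$$b_t(r)=\frac12-r\,\frac{Y_t'(r-1)}{Y_t(r-1)} .$$
Since $Y_t''=-\kappa^2Y_t$, we have
\begin{equation}\label{super}
b_t'-\frac{b_t^2}r-k^2r=r\Big(\kappa^2-k^2-\frac1{4r^2}\Big)>0 .
\end{equation}
With $T_*=\kappa^{-1}\tan\kappa t_*=0.176854\ldots$, we also find
\begin{equation}\label{ba}
b_t(a)=\frac12+a\,\frac{\sigma(t)-\kappa^2T_*}{1+\sigma(t)T_*}=A_0+\frac{A_1}{1+\nu t}\ \ge\ -1.46+\frac{1.81}{1+\nu t},
\end{equation}
where $A_0=-1.452\ldots$, $A_1=1.811\ldots$ and $\nu=1.430\ldots$ do not depend on $t$.

From now on, $q$ is the form \eqref{q} on $K$ with weight $\omega(\theta)=b_{t(\theta)}(\rho(\theta))$.

\begin{proposition}\label{pos}
The form $q$ is positive definite on a subspace of codimension at most $3$.
\end{proposition}
\begin{proof}
Let $x=ka$, so that $10<x^2<10.49$ and $j_{0,1}<x<j_{1,1}$. We first bound the numbers $\Lambda_\ell(x)=\ell-\eta_\ell$, where $\eta_\ell=xJ_{\ell+1}(x)/J_\ell(x)$.

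By \eqref{bessel}, $\eta_\ell=x^2/(2\ell+2-\eta_{\ell+1})$. Moreover $\eta_\ell>0$ for $\ell\ge1$, and $\eta_\ell\to0$ as $\ell\to\infty$. Downward induction gives $\eta_\ell\le1$ for $\ell\ge5$, and then
$$\eta_4<1.166,\qquad\eta_3<1.535,\qquad\eta_2<2.35,\qquad2<\eta_1<6.4,\qquad\eta_0<-2 .$$
Hence
\begin{equation}\label{Lam}
\Lambda_2(x)\ge-0.35,\qquad\Lambda_\ell(x)\ge1.46\quad\text{for }\ell=0\text{ and }\ell\ge3 .
\end{equation}

Given $w\in H^1(K)$, let $u(\theta)=w(a,\theta)$. On $B_a$ we write $w=w^D+w^H$, where $w^D\in H^1_0(B_a)$ and $\Delta w^H+k^2w^H=0$. We impose three real linear conditions: $u_{\pm1}=0$, and $w^D$ is orthogonal to the first eigenfunction of $B_a$. Since $k^2<\lambda_2(B_a)$, we have $E_{B_a}(w^D)>0$ unless $w^D=0$.

Let $P$ be the orthogonal projection of $L^2(0,2\pi)$ onto the span of $\cos2\theta$ and $\sin2\theta$. By \eqref{Lam},
\begin{equation}\label{inner}
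E_{B_a}(w)=E_{B_a}(w^D)+2\pi\sum_{|\ell|\ne1}\Lambda_\ell(x)|u_\ell|^2\ge E_{B_a}(w^D)+1.46\|u\|^2-1.81\|Pu\|^2 .
\end{equation}
Choose $\chi$ of norm one in the range of $P$ with $\|Pu\|=\int u\chi\,d\theta$. Since $\chi^2$ is $\pi$-periodic, $\int t\chi^2\le\int\phi\chi^2=0$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{cs}
\|Pu\|^2\le\int\frac{u^2}{1+\nu t}\,d\theta\int(1+\nu t)\chi^2\,d\theta\le\int\frac{u^2}{1+\nu t}\,d\theta .
\end{equation}

Finally we integrate \eqref{ray} from $a$ to $\rho(\theta)$ with $b=b_{t(\theta)}$, and we discard the angular derivative outside $B_a$. By \eqref{super},
$$q(w)\ge E_{B_a}(w)+\int b_{t(\theta)}(a)\,u^2\,d\theta+c\int_{K\setminus B_a}w^2\,dx$$
for some $c>0$. With \eqref{ba}, \eqref{inner} and \eqref{cs}, this becomes
$$q(w)\ge E_{B_a}(w^D)+c\int_{K\setminus B_a}w^2\,dx .$$
If the right-hand side vanishes, then $w^D=0$ and $u=0$, so that $w=0$.
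\end{proof}

\subsection{The energy of the eigenfunctions of the disk}
Let $f(r)=J_1(kr)/(kJ_1'(k))$ and $g(\theta)=\cos(\theta-\alpha)$. The waves $fg$, together with their multiples, form a space of dimension two.

\begin{lemma}\label{energy}
We have $\displaystyle q(fg)\le\int g^2\,\frac t{1-2.8\,t}\,d\theta$.
\end{lemma}
\begin{proof}
Write $f(r)=F(r-1)/\sqrt r$. Then $F(0)=0$, $F'(0)=1$ and $F''+\Pi F=0$, where
$$\Pi(s)=k^2-\frac3{4(1+s)^2}\in(0,\kappa^2)\qquad\text{for }|s|\le t_* .$$
By Sturm comparison, $F(s)$ has the sign of $s$ and $|S(s)|\le|F(s)|\le|s|$. Define
$$\Phi(t)=\int_0^t\frac{F(s)^2}{(1+s)^2}\,ds,\qquad W(t)=(F'Y_t-FY_t')(t)=1+\int_0^t(\kappa^2-\Pi)FY_t\,ds .$$
Bessel's equation gives $\int_0^\rho(f'^2+f^2/r^2-k^2f^2)\,r\,dr=\rho f(\rho)f'(\rho)$. Since $\int(g'^2-g^2)\,d\theta=0$, we obtain
$$E_K(fg)=\int\big[g^2\rho f(\rho)f'(\rho)+(g'^2-g^2)\Phi(t)\big]\,d\theta .$$
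Adding the boundary term, we get
\begin{equation}\label{qfg}
q(fg)=\int\big[g^2A(t)+g'^2\Phi(t)\big]\,d\theta,\qquad A(t):=\frac{F(t)W(t)}{Y_t(t)}-\Phi(t).
\end{equation}

For $s\ge0$ we have $|F|/(1+s)\le s$. For $s\le0$ we have $|F|\ge|s|(1-\kappa^2s^2/6)\ge|s|(1+s)$. Therefore $\Phi(t)\le t^3/3$ for both signs of $t$, and
$$\int g'^2\Phi(t)\,d\theta\le\frac13\int g'^2\phi^3\,d\theta=0 .$$
It remains to show that $A(t)\le t/(1-2.8\,t)$.

\smallskip\noindent\emph{Case $t<0$.} Here $W(t)\ge1$ and $F(t)\le S(t)<0$, while $-\Phi(t)\le|t|^3/(3a^2)\le0.073\,t^2$. By Lemma \ref{Y},
$$A(t)\le\frac t{1-2.6\,t}+0.073\,t^2 .$$
This is enough, because
$$\frac t{1-2.8\,t}-\frac t{1-2.6\,t}=\frac{0.2\,t^2}{(1-2.8\,t)(1-2.6\,t)}\ge0.099\,t^2 .$$

\smallskip\noindent\emph{Case $t>0$.} On $[0,t]$ we have $0<Y_t\le1$ and $\Pi\ge\kappa_1^2:=13.93$, so that $\kappa^2-\Pi\le1.125$. It follows that $W(t)\le1+0.57\,t^2$. By Sturm comparison,
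$$\frac{F(t)}{S(t)}\le\frac{\sin\kappa_1t}{\kappa_1S(t)}\le\frac{1-\kappa_1^2t^2/6+\kappa_1^4t^4/120}{1-\kappa^2t^2/6}\le1+0.25\,t^2 .$$
Since $\Phi(t)\ge0$, Lemma \ref{Y} gives
$$A(t)\le\frac{t\,(1+0.83\,t^2)}{1-2.72\,t}\le\frac t{1-2.8\,t}.$$
The last inequality amounts to $0.83\,t(1-2.8\,t)\le0.08$, which holds because $t(1-2.8\,t)\le1/11.2$.
\end{proof}

We now pass from the radial function to the support function.

\begin{lemma}\label{geom}
We have
$$\int g^2\frac t{1-2.8\,t}\,d\theta\le3.45\int g^2\phi^2\,d\theta-\frac12\int g^2\phi'^2\,d\theta .$$
\end{lemma}
\begin{proof}
We apply Lemma \ref{sweep} to $M(1+s,\theta)=g(\theta)^2s/(1-2.8\,s)$. Since $g^2$ is $\pi$-periodic, only the even part of $s/(1-2.8\,s)$ contributes to the first term, and
$$\int M(1+\phi,\theta)\,d\theta=\int g^2\frac{2.8\,\phi^2}{1-7.84\,\phi^2}\,d\theta\le3.45\int g^2\phi^2\,d\theta .$$

The corresponding density is $H(x)=(x\cdot e_\alpha)^2/N(|x|-1)$, where
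\begin{align*}
N(s)&=(1+s)^3(1-2.8\,s)^2\\
&=1-2.6\,s-s^2\,(5.96-7.72\,s-17.92\,s^2-7.84\,s^3)\le1-2.6\,s
\end{align*}
for $|s|\le t_*$. Let $x_\pm=e_\theta\pm\xi$ and $N_\pm=N(|x_\pm|-1)$. As $|x_+|+|x_-|\ge2$, we have $N_++N_-\le2$. Since $H$ is even, the Cauchy-Schwarz inequality gives
$$H(e_\theta+\xi)+H(-e_\theta+\xi)=\frac{(x_+\cdot e_\alpha)^2}{N_+}+\frac{(x_-\cdot e_\alpha)^2}{N_-}\ge\frac{(2e_\theta\cdot e_\alpha)^2}{N_++N_-}\ge2g(\theta)^2 .$$
Hence $G(H)\ge\frac12\int g^2\phi'^2\,d\theta$.
\end{proof}

The last ingredient is a weighted Wirtinger inequality.

\begin{lemma}\label{wirt}
We have $\int g^2\phi'^2\,d\theta\ge7\int g^2\phi^2\,d\theta$.
\end{lemma}
\begin{proof}
We may take $\alpha=0$. The function $\psi=\phi\cos\theta$ has only even frequencies, and $\psi_{2j}=\frac12(\phi_{2j-1}+\phi_{2j+1})$. Since $\phi_{\pm1}=0$, we get $\psi_0=0$ and, by telescoping, $\sum_{j\ge1}(-1)^j\psi_{2j}=0$. Consequently
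$$|\psi_2|^2\le\sum_{j\ge2}\frac1{j^2-2}\ \sum_{j\ge2}(j^2-2)|\psi_{2j}|^2\le\sum_{j\ge2}(j^2-2)|\psi_{2j}|^2,$$
because
$$\sum_{j\ge2}\frac1{j^2-2}\le\frac12+\frac17+\frac1{14}+\sum_{j\ge5}\frac1{j(j-1)}=\frac{27}{28}.$$
By \eqref{parts} with $m=1$,
$$\int g^2(\phi'^2-7\phi^2)\,d\theta=\int(\psi'^2-8\psi^2)\,d\theta=16\pi\sum_{j\ge1}(j^2-2)|\psi_{2j}|^2\ge0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By scaling we may assume $D(\O)=2$. Let $K\supset\O$ have constant width $2$, and suppose that $K$ is not a disk, so that $\phi\ne0$. Lemmas \ref{energy}, \ref{geom} and \ref{wirt} give, for every $\alpha$,
$$q(fg)\le(3.45-3.5)\int g^2\phi^2\,d\theta<0 .$$
Thus $q$ is negative definite on a space of waves of dimension two. By Proposition \ref{pos} and Lemma \ref{count},
$$\lambda_2(\O)\ge\lambda_2(K)>j_{1,1}^2 .$$
If $K$ is a disk, then $\lambda_2(\O)\ge\lambda_2(K)=\lambda_3(K)=j_{1,1}^2$, and the equality case follows from Remark \ref{eq}.
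\end{proof}

\begin{remark}
For $h=2,3$, estimate \eqref{stab} holds for \emph{all} bodies of constant width $2$, possibly with a smaller $c$. Indeed, the bodies with $\|\phi\|_\infty\ge\ep_0$ form a compact family, on which $\lambda_h-\lambda_h(\D)$ is continuous and, by Theorem \ref{global}, positive.
\end{remark}

\begin{remark}
Lemmas \ref{favard}, \ref{sweep} and \ref{count} do not depend on $h$. What restricts this section to $h\le3$ is the angular energy discarded outside $B_a$ in Proposition \ref{pos}. This loss grows with the frequency, and at $k=j_{2,1}$ we have not been able to compensate for it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} {\sc T.~M.~Apostol, M.~A.~Mnatsakanian:} New Horizons in Geometry. Mathematical Association of America (2012)

\bibitem{Ber} {\sc A.~Berger:} The eigenvalues of the Laplacian with Dirichlet boundary condition in $\mathbb R^2$ are almost never minimized by disks, {\em Ann. Global Anal. Geom.} {\bf 47}, 285--304 (2015)

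\bibitem{Bog} {\sc B.~Bogosel:} Shape optimization under minimal width and constant width constraints, arXiv:2610.36382 (2026)

\bibitem{BHL} {\sc B.~Bogosel, A.~Henrot, I.~Lucardesi:} Minimization of the eigenvalues of the Dirichlet-Laplacian with a diameter constraint, {\em SIAM J. Math. Anal.} {\bf 50}, 5337--5361 (2018)

\bibitem{BBH} {\sc D.~Bucur, G.~Buttazzo, A.~Henrot:} Minimization of $\lambda_2(\Omega)$ with a perimeter constraint, {\em Indiana Univ. Math. J.} {\bf 58}, 2709--2728 (2009)

\bibitem{DZ} {\sc G.~Dai, L.~Zhao:} Local minimizers of higher Dirichlet eigenvalues, arXiv:2611.38627 (2026)

\bibitem{FB} {\sc Z.~Fattah, M.~Berrada:} Eigenvalues of Dirichlet Laplacian within the class of open sets with constant diameter, arXiv:1801.04133 (2018)

\bibitem{Fil} {\sc N.~Filonov:} On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, {\em Algebra i Analiz} {\bf 16}, 172--176 (2004)

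\bibitem{Fri} {\sc L.~Friedlander:} Some inequalities between Dirichlet and Neumann eigenvalues, {\em Arch. Ration. Mech. Anal.} {\bf 116}, 153--160 (1991)

\bibitem{GM} {\sc F.~Gesztesy, M.~Mitrea:} Nonlocal Robin Laplacians and some remarks on a paper by Filonov on eigenvalue inequalities, arXiv:0812.2047 (2008)

\bibitem{H} {\sc A.~Henrot:} Extremum problems for eigenvalues of elliptic operators. Birkh\"auser, Basel (2006)

\bibitem{LS} {\sc R.~S.~Laugesen, B.~A.~Siudeja:} Dirichlet eigenvalue sums on triangles are minimal for equilaterals, {\em Comm. Anal. Geom.} {\bf 19}, 855--885 (2011)

\bibitem{Sch} {\sc R.~Schneider:} Convex bodies: the Brunn-Minkowski theory, 2nd ed. Cambridge University Press (2014)

\bibitem{Wat} {\sc G.~N.~Watson:} A treatise on the theory of Bessel functions, 2nd ed. Cambridge University Press (1944)

\bibitem{WK} {\sc S.~A.~Wolf, J.~B.~Keller:} Range of the first two eigenvalues of the Laplacian, {\em Proc. Roy. Soc. London Ser. A} {\bf 447}, 397--412 (1994)

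\end{thebibliography}
\end{document}
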